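\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[A short proof of Izadi's density theorem]{A short proof of Izadi's
density theorem for curves and abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izadi proved that the members with an elliptic quotient are analytically
dense in every subvariety of codimension at most $g$ of $\cM_g$ or $\cA_g$.
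We derive this from one dimension count and the implicit function theorem.
The same argument applies to abelian varieties and to curves, hyperelliptic
or not, for every $g \geq 2$. The case of curves of compact type follows.
\end{abstract}
\maketitle

\begin{center}
{\large \sc Introduction}
\end{center}
\medskip

We work over $\bC$ and fix $g \geq 2$. The symbols $\cM_g$, $\tM_g$ and
$\cA_g$ stand for the moduli spaces of smooth curves of genus $g$, of stable
curves of compact type of genus $g$, and of principally polarized abelian
varieties of dimension $g$. A point of any of these spaces determines an
abelian variety, the jacobian in the first two cases. For a subvariety $V$,
write $E_1(V)$ for the set of points of $V$ where this abelian variety maps
onto an elliptic curve or, equivalently by Poincar\'e reducibility, contains
one. Subvarieties are taken to be irreducible, since components can be
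treated separately. Topological terms refer to the analytic topology unless
preceded by ``Zariski''.

The study of the density of $E_1(V)$ goes back to Colombo and Pirola
\cite{CP}. They found an infinitesimal criterion for it, and verified the
criterion when $V$ has codimension less than $g$ in $\cM_g$. Izadi reached
codimension $g$:

\begin{theoremi}[{\cite[Theorem 1]{Iz}}]\label{main}
If $V \subset \cM_g$ or $V \subset \cA_g$ is a subvariety of codimension
$\leq g$, then $E_1(V)$ is dense in $V$.
\end{theoremi}

The purpose of this note is to give a short proof of this theorem. We also
deduce the version stated in the abstract of \cite{Iz}:

\begin{corollaryi}\label{ct}
The same holds for subvarieties of codimension $\leq g$ of $\tM_g$.
\end{corollaryi}

Let $\tau$ be the period matrix, viewed locally as a function on $V$. In
these terms, Izadi looks for a vector $w \in \bC^g$ such that
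$s \mapsto \tau(s)w$ has rank $g$, and classifies the conormal spaces for
which there is none. This uses quadrics of rank $\leq 4$ through the
canonical curve, the uniform position theorem and the linear subspaces of a
Segre variety. Hyperelliptic curves and genus $2$ need separate arguments.

Our observation is that rank $g-1$ is always enough (Proposition
\ref{criterion}): the modulus of the elliptic curve supplies the missing
direction. Rank $g-1$ comes from a dimension count (Lemma \ref{count}), so
the classification and the special cases are not needed. We do not assume the
criterion of \cite{CP}. The only geometric input is the classical formula for
the differential of the period map.

Several ingredients are borrowed. The second half of the proof of Proposition
\ref{criterion} is the openness argument of Colombo and Pirola, written with
period matrices. The first half passes from complex to real parameters by
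Zariski density, a device familiar from Green's criterion for
Noether--Lefschetz loci \cite[Proposition 5.20]{V2}. The count in Lemma
\ref{count} rests on the finiteness of addition of divisors, as does the usual
proof of Clifford's theorem \cite[Chapter III, \S 1]{ACGH}. Izadi uses the same
finiteness for hyperelliptic curves \cite[Lemma 1.4]{Iz}.

Later work has put the question in more general settings. Chai \cite{Ch}
obtained density for subvarieties of small codimension in Shimura varieties.
(We rely here on the account in \cite{KU}, and have not compared his
computations for $\cA_g$ with ours.) Tayou and Tholozan \cite{TT} use
homogeneous dynamics to show that $E_1(V)$ is dense, and even equidistributed,
if the Chern form $c_{g-1}$ of the Hodge bundle is nonzero on $V$.
Eterovi\'c and Scanlon \cite{ES} and Khelifa and Urbanik \cite{KU} give
criteria which apply to Hodge generic subvarieties of much larger codimension;
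their proofs depend on the Ax--Schanuel theorem. None of these results is used
below.

\bigskip
\begin{center}
{\sc Notation}
\end{center}
\medskip

Vectors are columns, $u\tp$ is the transpose of $u$, and $\bP(E)$ is the space
of lines in a vector space $E$. The Siegel space $\fH_g$ consists of the
symmetric complex $g \times g$ matrices with positive definite imaginary part.

Let $\cS$ be the moduli space of smooth curves of genus $g$, or of principally
polarized abelian varieties of dimension $g$, with level $3$ structure. It is
smooth, and it is a finite cover of $\cM_g$ or $\cA_g$. Near a point
$t \in \cS$, a symplectic basis of homology defines a holomorphic map $\tau$
to $\fH_g$, and the abelian variety at the point $s$ is
\begin{equation}\label{torus}
A_s = \bC^g / (\bZ^g + \tau(s) \bZ^g).
\end{equation}
We attach to $t$ a smooth connected projective variety $X$, a line bundle $L$
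on $X$ and a basis $e_1, \dots, e_g$ of $H^0(L)$:
\begin{itemize}
\item for abelian varieties, $X = \bP^{g-1}$, $L = \cO(1)$, and the $e_j$ are
the coordinates;
\item for curves, $X$ is the curve given by $t$, $L = \omega_X$, and the $e_j$
are the normalized holomorphic differentials.
\end{itemize}
In both cases there is an isomorphism
\begin{equation}\label{cotangent}
T_t^* \cS \cong H^0(L^{\otimes 2}) \qquad \text{under which} \qquad
d\tau_{jk} = e_j e_k .
\end{equation}
For abelian varieties this says that the $\tau_{jk}$ with $j \leq k$ are local
coordinates. For curves it is the classical fact, valid at hyperelliptic
curves too, that the codifferential of the period map is multiplication of
differentials (see \cite[Chapter XI, \S 8]{ACG} or \cite[\S 10.3]{V1}); a
nonzero constant has been absorbed into the isomorphism.

\section{The proofs}

We begin with a density criterion, valid for any family of period matrices.

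\begin{proposition}\label{criterion}
Let $U$ be a complex manifold, let $t \in U$, and let $\tau : U \to \fH_g$ be
holomorphic. For $w \in \bC^g$, let $D_w : T_tU \to \bC^g$ be the differential
at $t$ of $s \mapsto \tau(s) w$. If some $D_w$ has rank $\geq g-1$, then every
neighborhood of $t$ contains a point $s$ such that the torus $A_s$ of
\eqref{torus} maps onto an elliptic curve.
\end{proposition}

\begin{proof}
Let $Y$ be the imaginary part of $\tau(t)$. Since $Y$ is invertible, the
hypothesis shows that the matrix $(D_w \mid Yv)$ has rank $g$ for some
$w, v \in \bC^g$. So one of its $g \times g$ minors is a nonzero polynomial
$P(w,v)$. Then $P(a+ib, a-ib)$ is a nonzero polynomial in $(a,b)$, and it
cannot vanish on all of $\bR^g \times \bR^g$. We may therefore fix
$w = a+ib$, with $a, b \in \bR^g$, such that
\begin{equation}\label{span}
\im D_w + \bC \, Y \overline{w} = \bC^g .
\end{equation}
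In particular $w \neq 0$.

Write $\tau(t) w = c + id$ with $c, d \in \bR^g$, and consider the equation
\begin{equation}\label{equation}
\tau(s)(a + zb) - (c + zd) = 0
\end{equation}
in the unknown $(s,z) \in U \times \bC$. It holds at $(t,i)$. At that point,
the derivative of the left side in $s$ is $D_w$, and its derivative in $z$ is
\[
\tau(t) b - d
= \tau(t) \, \frac{w - \overline{w}}{2i}
- \frac{\tau(t) w - \overline{\tau(t)} \, \overline{w}}{2i}
= - Y \overline{w} .
\]
By \eqref{span}, the left side is a submersion at $(t,i)$. By the implicit
function theorem, we can replace $a,b,c,d$ by nearby \emph{rational} vectors
and still have a solution $(s,z)$ of \eqref{equation}, as close to $(t,i)$ as
we wish. In particular we can keep $z \notin \bR$ and $a + zb \neq 0$.

Multiply $a,b,c,d$ by a common denominator, so that they lie in $\bZ^g$. By
\eqref{equation} and the symmetry of $\tau(s)$, for $m, n \in \bZ^g$ we have
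\[
(a+zb)\tp (m + \tau(s) n) = (a+zb)\tp m + (c+zd)\tp n \in \bZ + z \bZ .
\]
Hence the nonzero linear form $(a+zb)\tp$ induces a surjective homomorphism
$A_s \to \bC / (\bZ + z\bZ)$.
\end{proof}

The next lemma will provide the required rank.

\begin{lemma}\label{count}
Let $L$ be a line bundle on a smooth connected projective variety, with
$h^0(L) = g$. Let $N \subset H^0(L^{\otimes 2})$ be a subspace of dimension
$\leq g$. Then, for some nonzero $w \in H^0(L)$, the space
$K_w = \{ u \in H^0(L) : uw \in N \}$ has dimension $\leq 1$.
\end{lemma}

\begin{proof}
Identify $\bP(H^0(L))$ with $\bP^{g-1}$ and consider the Zariski closed set
\[
Z = \{ ([u],[w]) \in \bP^{g-1} \times \bP^{g-1} : uw \in N \} .
\]
A product of nonzero sections is nonzero, so multiplication defines a morphism
$Z \to \bP(N)$. Its fibers are finite, because an effective divisor is a sum
of two effective divisors in only finitely many ways. Thus $\dim Z \leq g-1$.
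The fibers of the second projection $Z \to \bP^{g-1}$ are the spaces
$\bP(K_w)$. If they all had dimension $\geq 1$, we would have $\dim Z \geq g$.
\end{proof}

\medskip
\noindent {\bf Proof of Theorem \ref{main}.}
Replace $V$ by a component of its inverse image in $\cS$ which maps onto it.
This does not change the codimension. Since smooth points are dense, it
suffices to show that each smooth point $t$ of $V$ lies in the closure of
$E_1(V)$.

By \eqref{cotangent}, the conormal space to $V$ at $t$ is a subspace
$N \subset H^0(L^{\otimes 2})$ of dimension $\leq g$. Identify $\bC^g$ with
$H^0(L)$ by the basis $(e_j)$, and restrict $\tau$ to a small neighborhood $U$
of $t$ in $V$. Again by \eqref{cotangent}, the linear form $u\tp D_w$ on
$T_tV$ is the restriction of the cotangent vector
$\sum u_j w_k \, d\tau_{jk} = uw$. It vanishes exactly when $uw \in N$. So
$K_w$ is the annihilator of $\im D_w$, and $D_w$ has rank $g - \dim K_w$. By
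Lemma \ref{count} this is at least $g-1$ for some $w$, and Proposition
\ref{criterion} applies. \qed

\medskip
\noindent {\bf Proof of Corollary \ref{ct}.}
After passing to a nonempty Zariski open subset of $V$, we may assume that all
the curves in $V$ have the same topological type. Let their components have
genera $g_j$ and carry $n_j$ nodes. Then $\sum g_j = g$, and the jacobian is
the product of the jacobians of the components. If some $g_j$ equals $1$, then
$E_1(V) = V$. Assume that none does.

The gluing map from $B = \prod \cM_{g_j,n_j}$ onto the stratum containing $V$
is finite. Choose a subvariety $W \subset B$ mapping onto $V$. Since
$\dim B \leq 3g-3$, it has codimension $\leq g$ in $B$. For $g_j \geq 2$, let
$V_j$ be the Zariski closure of the image of $W$ in $\cM_{g_j}$. The forgetful
map $B \to \prod_{g_j \geq 2} \cM_{g_j}$ is surjective with fibers of constant
dimension, so
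\[
\sum_{g_j \geq 2} \codim V_j \leq \codim W \leq g = \sum_{g_j \geq 2} g_j .
\]
Hence $\codim V_j \leq g_j$ for some $j$, and $E_1(V_j)$ is dense in $V_j$ by
Theorem \ref{main}. By generic smoothness, the dominant map $W \to V_j$ is an
open map on a nonempty Zariski open subset of $W$. The inverse image of
$E_1(V_j)$ is therefore dense in $W$. Its image in $V$ is dense and is
contained in $E_1(V)$. \qed

\section{Appendix: a remark on the rank condition}

Condition \eqref{span} says that no nonzero $u$ satisfies both $uw \in N$ and
$u\tp Y \overline{w} = 0$. The second equation means that $u$ is orthogonal to
$w$ for the Hodge metric. So \eqref{span} is the condition of Colombo and
Pirola for the line $\bC w$, in the form recalled in \cite[\S 1]{Iz}. The
first half of the proof of Proposition \ref{criterion} shows that the existence
of such a line does not depend on the metric: it is equivalent to some $D_w$
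having rank $\geq g-1$.

One cannot ask for rank $g$ in codimension $g$. For a fixed elliptic curve
$E$, the locus $\{E\} \times \cA_{g-1}$ is given locally by fixing the first
row of $\tau$. It has codimension $g$, and $e_1 \in K_w$ for every $w$. Izadi
shows that if $g \geq 3$ and no $D_w$ has rank $g$, then $N = w_0 \, H^0(L)$ for
some $w_0$, both for abelian varieties and for non-hyperelliptic curves
\cite[Propositions 1.1 and 1.5]{Iz}. That finer statement is used in
\cite[Corollary 2]{Iz} to describe the conormal bundle of a complete
subvariety. It is not needed for density, and we have not reproved it.

\end{document}
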